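# One dimension count for the confluent Zhedanov and Sklyanin–Painlevé algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Chekhov, Mazzocco and Rubtsov: the confluent Zhedanov algebra is a PBW deformation of a skew polynomial ring, is 3-Calabi–Yau, and has centre generated by an explicit cubic. One induction on dimensions gives the basis, the PBW property and the Koszul resolution together. The same induction applies to Sklyanin algebras, without elliptic curves or Gröbner bases. It proves the second theorem of those authors in its principal case, and corrects it in the other two cases, which are false as stated.

## 1. Results and previous work

Let $F=\mathbb C\langle x,y,z\rangle$, let $V$ be its degree one part, and write $(x_1,x_2,x_3)=(x,y,z)$. Take $a,b,c\in\mathbb C$ and polynomials $f,g,h$ of degree at most 2, with quadratic coefficients $\alpha,\beta,\gamma$. Put
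$$r_1=yz-a\,zy-f(x),\qquad r_2=zx-b\,xz-g(y),\qquad r_3=xy-c\,yx-h(z).$$
Let $\bar r_i$ be the quadratic part of $r_i$, and set
$$I=(r_1,r_2,r_3),\qquad J=(\bar r_1,\bar r_2,\bar r_3),\qquad A=F/I,\qquad B=F/J.$$

We use the following definitions.

- $A$ is a *PBW deformation* of $B$ if the natural surjection $B\to\operatorname{gr}A$, for the degree filtration, is bijective.
- $A$ is *PHS* if $\operatorname{gr}A$ has Hilbert series $(1-t)^{-3}$.
- $B$ is *Koszul* if $\mathbb C$ has a graded free resolution over $B$ whose $i$-th term is generated in degree $i$. Its PBW deformations are then also called Koszul.
- $A$ is *potential* if the $r_i$ span the same space as the cyclic derivatives $\partial_i\Phi$ of some $\Phi\in F$. Here $\partial_i$ sends a word to $\sum vu$, summed over its factorisations $ux_iv$.
- $A$ is *3-Calabi–Yau* if it has a finite resolution by finitely generated projective bimodules, and the bimodule $\operatorname{Ext}^n_{A^e}(A,A\otimes A)$ is isomorphic to $A$ for $n=3$ and is zero otherwise.

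The *confluent Zhedanov algebra* $\mathcal{UZ}$ depends on scalars $q\ne0$, $\epsilon_i$, $\Omega_i$ ($i=1,2,3$) and a choice of $\sqrt q$. It is the algebra $A$ with $a=b=c=q$, where $f,g,h$ are the polynomials
$$\frac{1-q^2}{\sqrt q}\,\epsilon_i\,t-(1-q)\Omega_i,\qquad i=1,2,3.$$

**Theorem A** ([CMR, Theorem 1.5]). *For all $q\neq0$ and all $\epsilon_i,\Omega_i$:*

1. *$\mathcal{UZ}$ is a PBW deformation of $F/(xy-qyx,\ yz-qzy,\ zx-qxz)$.*
2. *$\mathcal{UZ}$ is 3-Calabi–Yau, with potential*
$$xyz-q\,yxz+\frac{q^2-1}{2\sqrt q}(\epsilon_1x^2+\epsilon_2y^2+\epsilon_3z^2)+(1-q)(\Omega_1x+\Omega_2y+\Omega_3z).$$
3. *If $q$ is not a root of unity, the centre of $\mathcal{UZ}$ is the polynomial ring in*
$$\Omega_4=\sqrt q\,zyx-q\epsilon_1x^2-\frac{\epsilon_2}{q}y^2-q\epsilon_3z^2+\sqrt q\,\Omega_1x+\frac{\Omega_2}{\sqrt q}y+\sqrt q\,\Omega_3z.$$

In [CMR], roots of unity are excluded in all three parts.

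The general algebra $A$ is the *generalised Sklyanin–Painlevé algebra*. Theorem 1.7 of [CMR] asserts that it is potential, PHS and Koszul in the three cases below. The correct statement is the following.

**Theorem B.** *Assume one of these conditions:*

- (i) *$a=b=c\ne0$ and $(a^3,\alpha\beta\gamma)\ne(-1,-1)$;*
- (ii) *$(a,b,c)\ne(0,0,0)$, and $\alpha=\beta=a-b=0$ or $\beta=\gamma=b-c=0$ or $\gamma=\alpha=c-a=0$;*
- (iii) *$(a,b,c)\ne(0,0,0)$ and $\alpha=\beta=\gamma=0$.*

*Then $B$ is Koszul with Hilbert series $(1-t)^{-3}$. The algebra $A$ is PHS if and only if*
$$(b-c)f=(c-a)g=(a-b)h=0,\tag{1}$$
*and it is then a PBW deformation of $B$, hence Koszul. It is potential if and only if $a=b=c$, and it is then 3-Calabi–Yau.*

So in case (i) all the conclusions always hold. The excluded pair is printed as $(-1,1)$ in [CMR]. Either exclusion is vacuous there, because $a$ is assumed not to be a root of unity.

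### Previous proofs

For Theorem A(1) and (2), [CMR] use Koszulity of the skew polynomial ring [Pr], the Braverman–Gaitsgory theorem [BG], the Calabi–Yau property of the skew polynomial ring, and the Berger–Taillefer deformation theorem [BT]. For (3), they take a singular limit of a computer-calculated central element from [EG]. That argument gives centrality of $\Omega_4$, but not that it generates the centre.

The simplest earlier route I know proves (1) by Bergman's diamond lemma [Be]. Terwilliger [Te, Theorem 4.1] does this for the universal Askey–Wilson algebra, where all $\epsilon_i=1$; see also [CPV, §2.2]. He also determines the centre of that algebra. On this route, (2) still needs a separate proof that the homogeneous algebra has the right resolution, followed by [BT].

Case (i) of Theorem B includes Sklyanin algebras. Their Hilbert series and Koszulity are due to Artin, Tate and Van den Bergh [ATV1], who used twisted homogeneous coordinate rings of cubic curves; see the survey [Ro, §2]. Iyudu and Shkarin gave two Gröbner basis proofs [IS1, IS2], and [IS1] covers the homogeneous algebras in all three cases. The simpler Sklyanin proof, in [IS2], uses four successive changes of variables, separate treatment of several parameter loci, and a possibly infinite Gröbner basis.

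### What is new

Lemma 1 applies a Golod–Shafarevich count directly to the *inhomogeneous* ideal $I$. Its inputs are one identity and one upper bound, and for $\mathcal{UZ}$ both are immediate. It needs no prior knowledge of a basis or resolution of $B$. It thus replaces the diamond lemma or Braverman–Gaitsgory theorem, and also the separate homological study of $B$. Lemma 4 supplies the same upper bound for Sklyanin algebras, by two short inductions. The correction to [CMR, Theorem 1.7] also appears to be new, although for $\alpha=\beta=\gamma=0$ and $abc\neq0$ the PBW question falls under Bavula's classification [Ba].

The borrowed ideas are these. Counting with the syzygy of a potential appears in [ISm], and the link between Hilbert series and exactness in [BS]. The self-dual complex in §3 is standard [Gi, Bo, BT]. The commutator calculation in §4 is a rearrangement of [Te, §6]. The modules in Lemma 4 are modelled on the point and line modules of [ATV2], but we use them only for upper bounds, before anything is known about $B$.

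No cited result is used in the proofs. Theorem A is proved in §§2–4 and Theorem B in §5.

## 2. The count, and Theorem A(1)

The following identity holds in $F$, because the words involving all three letters cancel in pairs:
$$(c\,r_1x+a\,r_2y+b\,r_3z)-(b\,xr_1+c\,yr_2+a\,zr_3)=(b-c)xf(x)+(c-a)yg(y)+(a-b)zh(z).\tag{2}$$
Its right side vanishes exactly when (1) holds.

We identify $V\otimes B$ with $F_{\ge1}/VJ$. The kernel of multiplication $V\otimes B\to B$ is then $J/VJ$.

**Lemma 1.** *Suppose that $b\ne0$, that (1) holds, and that*
$$\dim(B/zB)_n\le n+1\qquad(n\ge0).\tag{3}$$
*Then $B$ has Hilbert series $(1-t)^{-3}$, $A$ is a PBW deformation of $B$, and the sequence of right $B$-modules*
$$0\to B\xrightarrow{\ u\mapsto su\ }B^3\xrightarrow{\ (u_i)\mapsto\sum\bar r_iu_i\ }V\otimes B\to B\to\mathbb C\to0\tag{4}$$
*is exact, where $s=(cx,ay,bz)$. In particular, $B$ is Koszul.*

*Proof.* Let $I^{(n)}$ be the span of the elements $ur_iv$, where $u,v$ are words of total length at most $n-2$. Then
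$$G=\bigoplus_n I^{(n)}/I^{(n-1)}$$
is a graded $F$-bimodule, generated by the classes $\rho_i\in G_2$ of the $r_i$. Taking the degree $n$ part of an element of $I^{(n)}$ defines a bimodule surjection $\tau:G\to J$.

For every word $u$ we have $\rho_iu\bar r_j=\bar r_iu\rho_j\in VG$, since both sides are the class of $r_iur_j$. Hence $G/VG$ is a right $B$-module, generated by the $\rho_i$. By (2), these generators satisfy $c\rho_1x+a\rho_2y+b\rho_3z=0$ in $G/VG$. So we have graded surjections
$$B^3/sB\twoheadrightarrow G/VG\twoheadrightarrow J/VJ,\tag{5}$$
where the generators of $B^3$ have degree 2.

Put $d_n=\dim B_n$. In degree $n\ge1$, the last term of (5) has dimension $3d_{n-1}-d_n$. Since $b\neq 0$, the first term has dimension at most $3d_{n-2}-\dim zB_{n-3}$. Together with (3), this gives
$$3d_{n-1}-3d_{n-2}+\dim zB_{n-3}\ \le\ d_n\ \le\ \dim zB_{n-1}+n+1.\tag{6}$$

Let $p_n=(n+1)(n+2)/2$, so that $d_n=p_n$ for $n=-2,-1,0$. Let $n\ge1$, and assume $d_j=p_j$ for $-2\le j<n$. By (3),
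$$\dim zB_{n-3}\ge p_{n-2}-(n-1)=p_{n-3}$$
(for $n=1$ both sides are zero). The left side of (6) is therefore at least $3p_{n-1}-3p_{n-2}+p_{n-3}=p_n$. The right side is at most $p_{n-1}+n+1=p_n$. So $d_n=p_n$, and *all the inequalities used are equalities*.

It follows that left multiplication by $z$ is injective on $B$, and that both maps in (5) are bijective. This proves that (4) is exact. It also gives
$$\dim G_n\le3\dim G_{n-1}+\dim(J/VJ)_n,$$
whereas, since $VJ\cong V\otimes J$,
$$\dim J_n=3\dim J_{n-1}+\dim(J/VJ)_n.$$
By induction $\dim G_n\le\dim J_n$, so $\tau$ is bijective.

Now let $0\neq w\in I$, and take $n$ minimal with $w\in I^{(n)}$. Since $\tau$ is injective, $w$ has degree exactly $n$, and its top part lies in $J$. Such top parts span the kernel of $F\to\operatorname{gr}A$. Hence $\operatorname{gr}A=B$. ∎

**Lemma 2.** *If $\alpha=0$ and $b\ne0$, then the monomials $z^iy^jx^k$ span $B$. In particular, (3) holds.*

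*Proof.* In $B$ we have
$$yz=a\,zy,\qquad xz=b^{-1}(zx-\beta y^2),\qquad xy=c\,yx+\gamma z^2.$$
So every word not of the stated form is a combination of lexicographically smaller words of the same length, for $z<y<x$. This proves spanning. The $n+1$ monomials $y^jx^{n-j}$ then span $(B/zB)_n$. ∎

Both lemmas apply to $\mathcal{UZ}$, and this proves **Theorem A(1)**. Comparing dimensions, the monomials $z^iy^jx^k$ form a basis of $B$, and hence of $\mathcal{UZ}$, for all values of the parameters.

## 3. The Calabi–Yau property

**Lemma 3.** *Suppose that $a=b=c=q\ne0$ and that (3) holds. Then $A$ is 3-Calabi–Yau, with potential*
$$\Phi=xyz-q\,yxz-\int_0^xf-\int_0^yg-\int_0^zh.$$

*Proof.* Clearly $r_i=\partial_i\Phi$, and (2) reads $\sum r_ix_i=\sum x_ir_i$.

Take free $A$-bimodules on symbols $e,e_i,e_i^*,e^*$ ($i=1,2,3$), of degrees $0,1,2,3$ respectively. Let $D:F\to\bigoplus Ae_iA$ be the derivation with $Dx_i=e_i$. Consider
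$$0\to Ae^*A\xrightarrow{\delta}\bigoplus_iAe_i^*A\xrightarrow{\delta}\bigoplus_iAe_iA\xrightarrow{\delta}AeA\xrightarrow{e\mapsto1}A\to0,\tag{7}$$
where
$$\delta e^*=\sum_i(e_i^*x_i-x_ie_i^*),\qquad\delta e_i^*=Dr_i,\qquad\delta e_i=x_ie-ex_i.$$
This is a complex: the $r_i$ act as zero, so $\delta Dr_i=r_ie-er_i=0$ and $\delta^2e^*=D\sum(r_ix_i-x_ir_i)=0$.

*Exactness.* Filter (7) by total degree. Since $\operatorname{gr}A=B$, the associated graded complex $L$ is (7) with $B,\bar r_i$ in place of $A,r_i$. Filter $L$ in turn by the subcomplexes $B_{\ge j}L$. This filtration is finite in each degree. Its $j$-th quotient is $B_j$ tensored over $\mathbb C$ with (4), up to nonzero scalar factors in the maps. These quotients are exact by Lemma 1. Hence $L$ is exact, and so is (7).

*Duality.* Apply $\operatorname{Hom}_{A^e}(-,A\otimes A)$ to the four free terms of (7). For generators $m,m'$, a term $um'v$ of $\delta m$ becomes a term $v\,m^\vee u$ of $\delta^\vee(m'^\vee)$. Identify
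$$e^\vee,\ e_i^\vee,\ (e_i^*)^\vee,\ (e^*)^\vee\qquad\text{with}\qquad e^*,\ e_i^*,\ e_i,\ e.$$
By inspection, dualising interchanges the first and third maps $\delta$.

It also fixes the middle map. Indeed, the terms $ue_jv$ of $Dr_i$ correspond to the ways of reading a word of $\Phi$ cyclically as $x_iux_jv$. Starting that reading at $x_j$ gives the term $ve_iu$ of $Dr_j$.

So the dual complex is isomorphic to the resolution itself. Its cohomology is $A$ in degree 3 and zero elsewhere. ∎

For $\mathcal{UZ}$, the potential $\Phi$ is the one in the theorem. Lemmas 2 and 3 therefore prove **Theorem A(2)**.

## 4. The centre

Let $A=\mathcal{UZ}$. Let $P,Q,R$ be the polynomials $\epsilon_it^2/\sqrt q-\Omega_it$ for $i=1,2,3$. Then $tf(t)=P(t)-P(qt)$, and likewise for $g,Q$ and for $h,R$.

Put $\Omega=\sqrt q\,\Omega_4$. Using $r_1x=0$, $yr_2=0$ and $r_3z=0$ in turn, we obtain
$$\begin{aligned}
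\Omega&=q\,zyx-P(qx)-Q(y)-R(qz)\\
&=yzx-P(x)-Q(y)-R(qz)\\
&=q\,yxz-P(x)-Q(qy)-R(qz)\\
&=xyz-P(x)-Q(qy)-R(z).
\end{aligned}$$
The cyclic relabelling $(x,P)\to(y,Q)\to(z,R)\to(x,P)$ turns the fourth line into the second. So $\Omega$ is unchanged by this relabelling, and it suffices to show that $\Omega$ commutes with $x$.

Multiply the second line by $x$ on the left and the fourth by $x$ on the right. This gives
$$x\Omega-\Omega x=\bigl(R(z)x-xR(qz)\bigr)-\bigl(xQ(y)-Q(qy)x\bigr).$$
Write $Q=\kappa t^2+\kappa't$ and $R=\nu t^2+\nu't$. Two of the relations read
$$zx-qxz=g=(1-q^2)\kappa y+(1-q)\kappa',\qquad xy-qyx=h=(1-q^2)\nu z+(1-q)\nu'.$$
The two brackets are therefore $\nu(zg+qgz)+\nu'g$ and $\kappa(hy+qyh)+\kappa'h$. Both equal
$$(1-q^2)\bigl(\kappa\nu(zy+qyz)+\kappa\nu'y+\kappa'\nu z\bigr)+(1-q)\kappa'\nu'.$$
Thus $\Omega$ is central.

Now suppose $q$ is not a root of unity. In $B$, a basis monomial $m=z^iy^jx^k$ satisfies
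$$xm=q^{j-i}mx,\qquad ym=q^{i-k}my.$$
Right multiplication by $x$ or by $y$ sends distinct basis monomials to nonzero multiples of distinct basis monomials. So a central element of $B$ involves only monomials with $i=j=k$.

The top part of a nonzero central element of $A$ is central in $\operatorname{gr}A=B$, so it is a multiple of some $z^ky^kx^k$. The top part $(q\,zyx)^k$ of $\Omega^k$ is a nonzero multiple of the same monomial. Subtracting a multiple of $\Omega^k$ therefore lowers the degree, and by induction the centre is $\mathbb C[\Omega]$. The powers of $\Omega$ have distinct degrees, so this is a polynomial ring.

This proves **Theorem A(3)** and completes the proof of Theorem A. ∎

## 5. Sklyanin–Painlevé algebras

To apply Lemmas 1 and 3 in case (i), we need only the bound (3). Let $U\subset V\otimes V$ be the three-dimensional span of the $\bar r_i$. Each $\lambda\in V^*$ gives a linear map $\lambda\otimes1:U\to V$.

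**Lemma 4.** *Suppose that*

- (a) *$\dim(\lambda\otimes1)U\ge2$ for every nonzero $\lambda\in V^*$;*
- (b) *$U$ contains no nonzero product $uu'$ with $u,u'\in V$.*

*Then $\dim(B/uB)_n\le n+1$ for every nonzero $u\in V$ and every $n\ge0$.*

*Proof.* We first show, by induction on $n$, that
$$\dim(B/WB)_n\le1\quad\text{for every subspace }W\subset V\text{ with }\dim W\ge2.$$
This is clear if $n=0$ or $W=V$. Otherwise write $W=\ker\lambda$, choose $w$ with $\lambda(w)=1$, and put $W'=(\lambda\otimes1)U$. The relations give $wW'\subset WB$ in $B$. Hence left multiplication by $w$ induces a surjection
$$(B/W'B)_{n-1}\twoheadrightarrow(B/WB)_n.$$
By (a), the induction hypothesis applies to $W'$.

We now prove the lemma by induction on $n$, for all $u$ at once. The case $n=0$ is clear. The determinant of $\lambda\otimes1:U\to V$ is a cubic form in $\lambda$, so it vanishes at some nonzero $\lambda$ in the plane $\lambda(u)=0$. Let $u,v$ be a basis of $W=\ker\lambda$. Then $U$ contains a nonzero element $uu'+vv'$, and $v'\ne0$ by (b). Since $vv'\in uB$, there is an exact sequence
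$$(B/v'B)_{n-1}\xrightarrow{\ v\cdot\ }(B/uB)_n\to(B/WB)_n\to0.$$
Its outer terms have dimensions at most $n$ and $1$. ∎

### Proof of Theorem B in case (i)

Put $q=a=b=c$ and $\lambda_i=\lambda(x_i)$. The coordinates of $(\lambda\otimes1)\bar r_i$ form the $i$-th row of
$$M=\begin{pmatrix}-\alpha\lambda_1&-q\lambda_3&\lambda_2\\ \lambda_3&-\beta\lambda_2&-q\lambda_1\\ -q\lambda_2&\lambda_1&-\gamma\lambda_3\end{pmatrix}.$$
The transpose of $M$ is the coefficient matrix of the tensor $\sum\lambda_i\bar r_i$. So (a) and (b) both follow if $\operatorname{rank}M\ge2$ for all $\lambda\ne0$.

Suppose $\operatorname{rank}M\le1$ with $\lambda\neq0$. By cyclic symmetry we may assume $\lambda_1\ne0$. The lower right $2\times2$ minor gives $\beta\gamma\lambda_2\lambda_3+q\lambda_1^2=0$, so $\lambda_1\lambda_2\lambda_3\ne0$. In a matrix of rank at most one,
$$M_{11}M_{22}M_{33}=M_{12}M_{23}M_{31}=M_{13}M_{21}M_{32}.$$
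Dividing by $\lambda_1\lambda_2\lambda_3$ gives $-\alpha\beta\gamma=-q^3=1$, which is excluded.

Lemma 4 now gives (3), and Lemmas 1 and 3 give all the assertions.

### Proof of Theorem B in cases (ii) and (iii)

In these cases at least one of the following holds:
$$\alpha=0\ne b,\qquad\beta=0\ne c,\qquad\gamma=0\ne a.$$
After a cyclic relabelling we may assume the first. Lemma 2 then gives (3).

In both cases the quadratic parts of $f,g,h$ satisfy (1). Lemma 1, applied to the homogeneous relations, shows that $B$ is Koszul with Hilbert series $(1-t)^{-3}$. If $f,g,h$ themselves satisfy (1), it also shows that $\operatorname{gr}A=B$.

Suppose (1) fails. Then (2) puts into $I$ a nonzero combination of $x,y,z,x^2,y^2,z^2$. Its top part is not in $J$, because $J_1=0$ and every nonzero element of $J_2$ involves $yz$, $zx$ or $xy$. So $\operatorname{gr}A$ is a proper quotient of $B$, and $A$ is not PHS.

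If $a=b=c$, then $A$ is potential and 3-Calabi–Yau by Lemma 3. Conversely, suppose the $\partial_i\Phi$ span the same space as the $r_i$. No relation involves $x^2$, so $\Phi$ involves neither of the cyclic words $x^2y$ and $x^2z$. Hence $\partial_1\Phi$ involves neither $xy$ nor $zx$, and so $\partial_1\Phi=\mu r_1$ with $\mu\ne0$. The cyclic words $xyz$ and $xzy$ thus have coefficients $\mu$ and $-a\mu$ in $\Phi$. Consequently $\partial_2\Phi$ contains the terms $\mu(zx-a\,xz)$, and $\partial_3\Phi$ contains $\mu(xy-a\,yx)$. This forces $b=a$ and $c=a$. ∎

**Example.** Take $a=b=2$, $c=3$, $f=1$ and $g=h=0$. These parameters satisfy both (ii) and (iii), and none of $a,b,c$ is a root of unity. Yet (2) gives $x=0$ in $A$. So condition (1) cannot be omitted from [CMR, Theorem 1.7].
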